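\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{IntroPuzzle}{Theorem \ref{thm:puzzle}}
\newtheorem*{IntroProduct}{Theorem \ref{thm:product}}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\Fl{F\ell}
\newcommand\inv{\mathrm{inv}}
\newcommand\ct{\widetilde c}
\newcommand\eps{\varepsilon}
\newcommand\bb{\mathbf b}

\begin{document}
\pagestyle{plain}

\title{$GL_n$ Belkale-Kumar coefficients:\\
a short proof of the puzzle formula,\\
and a corrected product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson and Purbhoo gave two formulae for the structure constants of the
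Belkale-Kumar product on a $(d-1)$-step flag manifold. One counts puzzles,
and the other is a product of $\binom d2$ Littlewood-Richardson numbers.

We give a short proof of the puzzle formula in full generality. It needs no
auxiliary puzzle pieces and no honeycombs; its main step is one telescoping
sum.

The product formula is false as stated: on $\Fl(3,6,9)$ it gives $8$ for a
coefficient equal to $6$. We prove that it becomes true when certain Cartesian
products of sets of hives are replaced by Minkowski sums. The original formula
is always an upper bound, it correctly detects the values $0$ and $1$, and it
holds for $n\le 8$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, and summary of results}

Fix positive integers $n_1,\dots,n_d$ with sum $n$, and put
$k_i=n_1+\dots+n_i$. We work on the manifold $\Fl(k_1,\dots,k_d)$ of flags
$V_1<\dots<V_d=\CC^n$ with $\dim V_i=k_i$. Its Schubert cells correspond to
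the \defn{words} $\tau$ having $n_i$ copies of each letter $i$. Namely,
$V_\bullet$ has \defn{position} $\tau$ relative to a complete flag $F_\bullet$
if, for all $i$ and $k$,
\[
 \dim(V_i\cap F_k)=\#\{\text{letters $\le i$ among the last $k$ letters of }\tau\}.
\]
Changing $=$ to $\ge$ defines the Schubert variety $X_\tau(F_\bullet)$. Its
codimension is $\sum_{i>j}\inv_{ij}(\tau)$, where $\inv_{ij}(\tau)$ counts the
pairs $p<q$ with $\tau_p=i$ and $\tau_q=j$.

For a triple $\omega=(\omega^1,\omega^2,\omega^3)$ of such words, and $i>j$, set
\[
 c(\omega)=\int [X_{\omega^1}][X_{\omega^2}][X_{\omega^3}],
 \qquad
 \eps_{ij}(\omega)=\sum_{a=1}^3\inv_{ij}(\omega^a)-n_in_j .
\]
Call $\omega$ \defn{balanced} if every $\eps_{ij}(\omega)$ is zero. The
\defn{Belkale-Kumar coefficient} \cite{BK} is
\[
 \ct(\omega)=\begin{cases}c(\omega)&\text{if $\omega$ is balanced,}\\
 0&\text{if not.}\end{cases}
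\]
This is the form of the definition used by Knutson and Purbhoo \cite{KP};
see also remark \ref{rem:levi}. Their $\ct_{\pi\rho}^{\,\sigma}$ is
$\ct(\pi,\rho,\sigma^\vee)$, where $\sigma^\vee$ is the reverse of $\sigma$.
With two letters, $\ct=c$ is a Littlewood-Richardson number.

There are two principal results in \cite{KP}, a product formula and a puzzle
formula. Let $D_S$ delete from a word the letters outside a set $S$, and write
$c_{ij}=c(D_{\{i,j\}}\omega)$. The product formula \cite[theorem 3]{KP} asserts
\begin{equation}\label{eq:KP}
 \ct(\omega)=\prod_{i>j}c_{ij}.
\end{equation}
\emph{This cannot be proved, because it is false.} For
$\pi=\rho=123123123$ and $\sigma=321321321$, the left side is $6$ and the right
side is $8$ (proposition \ref{prop:counter}). We have not found this noted in
the literature.

To repair it, recall that $c_{ij}$ is the size of a set $H_{ij}$ of hives.
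These are integer labelings of the unit edges in a triangle of side $n_j$
(see \S\ref{sec:hives}). For fixed $j$ they can therefore be added, and we
write $H+H'=\{h+h':h\in H,\ h'\in H'\}$.

\begin{IntroProduct}[in \S\ref{sec:hives}]
For every triple $\omega$,
\[
 \ct(\omega)=\prod_{j=1}^{d-1}\big|H_{j+1,j}+H_{j+2,j}+\dots+H_{d,j}\big|.
\]
\end{IntroProduct}

Formula \eqref{eq:KP} is what results if each $+$ is read as $\times$.

The puzzle formula, by contrast, is correct, and our main purpose is to prove
it simply. A \defn{BK-puzzle} (or just puzzle) is a tiling of an equilateral
triangle of side $n$, with a letter on each edge, by two kinds of \defn{piece}:
\begin{enumerate}
\item unit triangles whose three sides carry one letter;
\item unit rhombi whose sides read $i,j,i,j$ clockwise from an obtuse corner,
 with $i>j$ (figure \ref{fig:pieces}).
\end{enumerate}
The short diagonal of a rhombus is its \defn{waist}, and is unlabeled. Let
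$\Delta(\omega)$ be the set of puzzles whose NW, NE and S sides, read
clockwise, are $\omega^1,\omega^2,\omega^3$.

\begin{IntroPuzzle}[in \S\ref{sec:puzzles}; {\cite[theorem 1]{KP}}]
For every triple $\omega$, we have $\ct(\omega)=|\Delta(\omega)|$.
\end{IntroPuzzle}

As in \cite{KP}, we take as given the two-letter case, which is the
Grassmannian puzzle rule of Knutson, Tao and Woodward \cite[theorem 1]{KTW}.
The only other outside result used for theorem \ref{thm:puzzle} is Kleiman's
transversality theorem.

The one earlier proof we know is the original, and we keep its plan: remove one
letter, splitting a puzzle into a two-letter puzzle $G$ and a puzzle $P$ on
$d-1$ letters. The difficulty is to put an arbitrary pair $(G,P)$ back
together. Knutson and Purbhoo introduce a larger class of puzzles with extra
pieces, and build one by inflating $P$ along a honeycomb. They then exclude the
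extra pieces using a bilinear form on $\RR^2\otimes\RR^d$ and an induction on
paths. Unbalanced triples are handled by a separate count of rhombi.

All of these steps can be dropped. We leave $G$ as it is and copy the labels of
$P$ onto it. This works unless the two halves of some rhombus of $P$ lie apart
in $G$. A weighted sum of the distances between such halves telescopes to
$\sum_j j\,\eps_{dj}(\omega)$ (lemma \ref{lem:green}), and the same identity
disposes of the unbalanced case.

Several ingredients are borrowed, though we prove them here. Lemma
\ref{lem:fibre} is a case of a theorem of Richmond \cite[theorem 3]{Ri}; see
also \cite{Re}, and \cite[\S7]{DSW} for the same count for quivers. Deflation,
and the passage from a two-letter puzzle to a hive (in the guise of a
honeycomb), come from \cite[\S5]{KTW}. Deflation was extended to $d$ letters in
\cite{KP}. Lemma \ref{lem:green} is a weighted version of the ``Green's
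theorem'' \cite[theorem 2]{KTW}, which King, Tollu and Toumazet \cite{KTT} also
used, in hive form, to factor Littlewood-Richardson numbers. The simplification
comes from applying that identity to the pair $(G,P)$. Statement numbers from
\cite{KP} refer to its arXiv version.

\section{Counting flags in $\Fl(k_1,\dots,k_d)$}\label{sec:flags}

If $\sum_{i>j}\eps_{ij}(\omega)\ne0$, then $c(\omega)=0$ for degree reasons.
Otherwise Kleiman's theorem \cite{Kl} says that, for three general complete
flags $F^a_\bullet$, the varieties $X_{\omega^a}(F^a_\bullet)$ meet in exactly
$c(\omega)$ points, and these lie in the three open cells.

Let $D$ be the operation that deletes the letter $d$. Let $A$ replace every
letter less than $d$ by a single letter $*$, with $*<d$.

\begin{Lemma}\label{lem:fibre}
If $\omega$ is balanced, then $c(\omega)=c(A\omega)\,c(D\omega)$.
\end{Lemma}

\begin{proof}
The triples $A\omega$ and $D\omega$ are balanced too. Put $m=k_{d-1}$. By the
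definition of position, $V_\bullet$ has position $\tau$ relative to $F_\bullet$
exactly when $W=V_{d-1}$ has position $A\tau$, and $V_1<\dots<V_{d-1}$ has
position $D\tau$ relative to the flag that $F_\bullet$ induces on $W$. For
general $F^1_\bullet,F^2_\bullet,F^3_\bullet$ there are $c(A\omega)$ choices of
$W$. So it suffices to show that on each of them the induced flags are
\emph{good}. By this we mean that they lie in a fixed dense open
$GL_m$-invariant set of triples of flags for which the count $c(D\omega)$ is
valid.

Let $Z$ be the variety of all $(F^1_\bullet,F^2_\bullet,F^3_\bullet,W)$ such
that $W$ has position $A\omega^a$ relative to $F^a_\bullet$ for each $a$. It is
a homogeneous bundle over the Grassmannian. The fibre over $W$ is a product of
three orbits of the connected group $\mathrm{Stab}(W)$, so $Z$ is irreducible.
The codimensions of these orbits add up to the dimension of the Grassmannian,
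since $A\omega$ is balanced. Hence $Z$ has the same dimension as the space of
triples of complete flags.

Goodness is an open condition on $Z$. It holds somewhere, because
$\mathrm{Stab}(W)$ surjects onto $GL(W)$ and may be applied to each
$F^a_\bullet$ separately. The locus where it fails thus has smaller dimension
than $Z$, and a general triple of flags is not in its image.
\end{proof}

The counterexample to \eqref{eq:KP} needs only linear algebra.

\begin{Proposition}\label{prop:counter}
Let $\tau$ be the word $12\cdots d$ repeated three times, and let
$\omega=(\tau,\tau,\tau)$. Then $\ct(\omega)=d!$, while
$\prod_{i>j}c_{ij}=2^{\binom d2}$. So \eqref{eq:KP} fails for every $d\ge3$.
\end{Proposition}

\begin{proof}
Each $\inv_{ij}(\tau)$ and each $n_i$ is $3$, so $\omega$ is balanced. The
variety $X_\tau(F_\bullet)$ is defined by
\[
 \dim(V_i\cap F_d)\ge i,\qquad \dim(V_i\cap F_{2d})\ge 2i\qquad(1\le i\le d),
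\]
as the remaining conditions follow from these. Take three general flags, and
write $E^a=F^a_d$, with $a$ taken mod $3$. Then
$\CC^{3d}=E^1\oplus E^2\oplus E^3$, and $F^a_{2d}$ is the sum of $E^a$ and the
graph of a general isomorphism $\phi_a:E^{a+1}\to E^{a+2}$.

Since $\dim V_i=3i$, the first set of conditions says that
$V_i=L^1_i\oplus L^2_i\oplus L^3_i$, where $L^a_\bullet$ is a complete flag in
$E^a$. The second set then says that $\phi_a(L^{a+1}_i)=L^{a+2}_i$. So the
points of the triple intersection correspond to the complete flags in $E^1$
preserved by $\phi_2\phi_1\phi_3$. This operator has $d$ distinct eigenvalues,
so there are $d!$ such flags.

Each $D_{\{i,j\}}\omega$ is the case $d=2$ of the same problem, so $c_{ij}=2$.
\end{proof}

As a check, for $d=3$ lemma \ref{lem:fibre} gives, in partition notation,
\[
 c(\omega)=c_{(4,2),(4,2)}^{(6,4,2)}\cdot c_{(2,1),(2,1)}^{(3,2,1)}=3\cdot2 .
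\]

\begin{Remark}\label{rem:levi}
Belkale and Kumar retain $c(\omega)$ when $\omega$ is \emph{Levi-movable}. This
means that the cotangent space at a point is the direct sum of the three
conormal spaces, after each is moved by the Levi subgroup. That subgroup
preserves the $(i,j)$ block of the cotangent space. The block has dimension
$n_in_j$, and the $a$th conormal space contributes $\inv_{ij}(\omega^a)$ to it.
So Levi-movable triples are balanced. Conversely, by \cite[theorem 15]{BK}, a
triple with $c(\omega)\ne0$ is Levi-movable provided
$\sum_{j\le l<i}\eps_{ij}(\omega)=0$ for each $l$. Thus the two definitions of
$\ct$ agree, as was first shown in \cite[proposition 2]{KP}.
\end{Remark}

\section{BK-puzzles, one letter at a time}\label{sec:puzzles}

Let $\bb_1,\bb_2,\bb_3$ be the standard basis of $\RR^3$, with subscripts taken
mod $3$. We draw puzzles on the triangle $T_n$ with corners
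$n\bb_1,n\bb_2,n\bb_3$, placed at SW, N and SE. Thus $\omega^a$ is read in the
direction $\zeta_a=\bb_{a+1}-\bb_a$. A unit edge parallel to $\zeta_a$ has
\defn{type} $a$. Directing it along $\zeta_a$ gives it a left and a right.

A unit triangle is \defn{up} if it is a translate of $T_1$, and \defn{down}
otherwise. Up triangles lie to the right of their sides, as does $T_n$ itself.
Down triangles lie to the left. In these terms the rule for rhombi is:
\begin{equation}\label{eq:rule}
 \begin{gathered}
 \text{if the waist has type $a$, the larger label is on the sides of type $a+1$,}\\
 \text{and the smaller label is on the sides of type $a-1$.}
 \end{gathered}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,every node/.style={font=\small}]
 \begin{scope}[yshift=-0.866cm]
  \draw (0,0)--(0.5,0.866)--(1,0)--(0.5,-0.866)--cycle;
  \draw[dashed] (0,0)--(1,0);
  \node at (0.05,0.52) {$i$};  \node at (0.95,0.52) {$j$};
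  \node at (0.05,-0.52) {$j$}; \node at (0.95,-0.52) {$i$};
 \end{scope}
 \begin{scope}[xshift=4cm]
  \draw (0,0)--(0.5,0.866)--(2,-1.732)--(1.5,-2.598)--cycle;
  \draw (0,0)--(1,0);
  \draw (0.5,-0.866)--(1.5,-0.866);
  \draw (1,-1.732)--(2,-1.732);
  \node at (0.5,0.33) {$U$};   \node at (1.5,-2.03) {$V$};
  \node at (0.58,-0.15) {$*$}; \node at (1.08,-1.01) {$*$};
  \node at (1.42,-1.58) {$*$};
  \node at (0.02,-0.5) {$d$};  \node at (1.48,-0.37) {$d$};
  \node at (0.52,-1.37) {$d$}; \node at (1.98,-1.23) {$d$};
 \end{scope}
\end{tikzpicture}
\caption{Left: a rhombus with $i>j$ and waist of type $3$. Right: a strip of
length $2$ between two $*$-triangles. Deflation makes $U$ and $V$ adjacent.}
\label{fig:pieces}
\end{figure}

Let $Q\in\Delta(\omega)$, and let $v$ be a lattice point of $T_n$. Walk from
$n\bb_1$ to $v$ along edges of $Q$, and put
\[
 x_i(v)=n_i\bb_1+(\text{the sum of the steps labeled $i$}).
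\]
The steps labeled $i$ around any piece sum to zero, so the choice of walk does
not matter. The coordinates of $x_i(v)$ sum to $n_i$. Also $\sum_ix_i(v)=v$ and
$x_i(n\bb_a)=n_i\bb_a$.

For a nonempty set $S$ of letters, extend $x_S=\sum_{i\in S}x_i$ affinely over
each piece. This map translates the \defn{$S$-pieces}, those with all labels in
$S$. It collapses every other piece to a segment or a point. A \defn{strip} of
\defn{length} $\ell\ge0$ is a maximal sequence of $\ell+1$ edges labeled in
$S$, in which consecutive edges are opposite sides of a collapsed rhombus. Each
edge labeled in $S$ lies in one strip. The edges of a strip have the same label
and the same image under $x_S$.

\begin{Lemma}\label{lem:deflate}
The translated $S$-pieces form a puzzle $D_SQ\in\Delta(D_S\omega)$, the
\defn{deflation} of $Q$. The map $x_S$ induces a bijection from the strips of
$Q$ to the edges of $D_SQ$.
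\end{Lemma}

\begin{proof}
Let $m=\sum_{i\in S}n_i$. The map $x_S$ carries $\partial T_n$ once around
$\partial T_m$. The winding number of this loop about a general point is the
sum of the contributions of the pieces, which is the number of translated
$S$-pieces covering the point. So these pieces tile $T_m$.

No strip can end at $\partial T_n$ on its right. So each strip ends at an
$S$-piece on its right, and at an $S$-piece or $\partial T_n$ on its left. If
two strips had the same image, the translates of the pieces on their right
would overlap. Hence each edge of the tiling comes from exactly one strip. It
therefore gets the same label from both sides, and on $\partial T_m$ it gets
the label prescribed by $D_S\omega$.
\end{proof}

Now let $G$ be a puzzle on two letters $*<d$, with $m$ and $r$ copies of them
on each side, and take $S=\{*\}$. The deflation of $G$ is $T_m$ cut into unit
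triangles. Let $e$ be a unit edge of $T_m$, of type $a$, and write $\ell_G(e)$
for the length of its strip. By \eqref{eq:rule}, the $d$-labeled sides of the
rhombi along this strip have type $a-1$. The $(a+1)$st coordinate of
$\zeta_{a-1}=\bb_a-\bb_{a-1}$ is zero. So the number
\[
 h_G(e)=\text{the $(a+1)$st coordinate of }x_d(v)
\]
is the same for all vertices $v$ of the strip.

\begin{Lemma}\label{lem:hive}
The function $h=h_G$ has the following properties.
\begin{enumerate}
\item Its values on the three sides of a unit triangle sum to $r$.
\item Let $e$ have type $a$ and separate an up triangle $U$ from a down
 triangle $V$. Write $U_b$ and $V_b$ for their sides of type $b$. Then
 \[
  h(U_{a+1})-h(V_{a+1})=h(V_{a-1})-h(U_{a-1})=\ell_G(e).
 \]
\item On the boundary edge corresponding to a given $*$ in a boundary word, $h$
 is the number of $d$s preceding that $*$.
\end{enumerate}
\end{Lemma}

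\begin{proof}
The function $x_d$ is constant on each $*$-triangle of $G$. The three values in
(1) are the three coordinates of this constant. In (2), the strip leaves $U$ in
the direction $+\zeta_{a-1}$, so
\[
 x_d(V)-x_d(U)=\ell_G(e)\,(\bb_a-\bb_{a-1}).
\]
Now compare the coordinates numbered $a-1$ and $a$. For (3), after $k$ letters
$d$ of the $a$th side we have $x_d=r\bb_a+k\zeta_a$, whose $(a+1)$st coordinate
is $k$.
\end{proof}

We come to the main step. The two puzzles in it are chosen independently of one
another.

\begin{Lemma}\label{lem:green}
Let $G\in\Delta(A\omega)$ and $P\in\Delta(D\omega)$, and let $f$ be any real
function on $\{1,\dots,d-1\}$. Then
\[
 \sum_{\text{rhombi of }P}\big(f(i)-f(j)\big)\,\ell_G(e)
 \;=\;\sum_{j<d}f(j)\,\eps_{dj}(\omega),
\]
where on the left $i>j$ are the labels of the rhombus and $e$ is its waist.
\end{Lemma}

\begin{proof}
Give an edge $e'$ of $P$ with label $j$ the weight
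$f(j)\big(h_G(e')-n_d/3\big)$. For each piece of $P$, add up the weights of its
sides, with sign $+$ if the piece is to the right of the side and $-$ if it is
to the left. A triangle yields $0$, by lemma \ref{lem:hive}(1). A rhombus
yields $(f(i)-f(j))\,\ell_G(e)$, by \eqref{eq:rule} and lemma
\ref{lem:hive}(2).

Now sum over all pieces. The interior edges cancel. By lemma \ref{lem:hive}(3),
the $3n_j$ boundary edges labeled $j$ contribute
$f(j)\big(\sum_a\inv_{dj}(\omega^a)-n_dn_j\big)$.
\end{proof}

Given $Q\in\Delta(\omega)$, write $DQ$ for $D_{\{1,\dots,d-1\}}Q$. Form
$AQ\in\Delta(A\omega)$ by cutting along its waist each rhombus with no label
$d$, and labeling by $*$ all edges not labeled $d$.

\begin{Proposition}\label{prop:glue}
If $\eps_{dj}(\omega)=0$ for all $j<d$, then $Q\mapsto(AQ,DQ)$ is a bijection
$\Delta(\omega)\to\Delta(A\omega)\times\Delta(D\omega)$. Otherwise
$\Delta(\omega)$ is empty.
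\end{Proposition}

\begin{proof}
Fix $G\in\Delta(A\omega)$, and let $m=n-n_d$. To choose $Q$ with $AQ=G$ is to
merge some pairs of adjacent $*$-triangles into rhombi, and to relabel the
remaining $*$-edges by letters less than $d$, so that all pieces are legal and
the boundary is $\omega$.

Since $d$ is the largest letter, a rhombus of $G$ stays legal exactly when its
two $*$-sides get the same letter. So the relabeling is constant on strips, and
by lemma \ref{lem:deflate} it may be regarded as a labeling of edges of $T_m$.
The $*$-triangles correspond by translation to the unit triangles of $T_m$. Two
of them are adjacent in $G$ exactly when they are joined by a strip of length
$0$. Hence $Q\mapsto DQ$ is a bijection from the puzzles $Q\in\Delta(\omega)$
with $AQ=G$ to the puzzles $P\in\Delta(D\omega)$ such that
\begin{equation}\label{eq:flat}
 \ell_G(e)=0\quad\text{for every waist $e$ of $P$.}
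\end{equation}

Suppose that all $\eps_{dj}(\omega)$ vanish, and take $f(j)=j$ in lemma
\ref{lem:green}. The left side is a combination of the numbers $\ell_G(e)\ge0$
with positive coefficients, and it equals zero. So \eqref{eq:flat} holds for
every pair $(G,P)$. Conversely, if \eqref{eq:flat} holds for one pair, then
$\sum_jf(j)\,\eps_{dj}(\omega)=0$ for every $f$, so all $\eps_{dj}(\omega)$
vanish.
\end{proof}

\begin{Theorem}\label{thm:puzzle}
For every triple $\omega$, we have $\ct(\omega)=|\Delta(\omega)|$.
\end{Theorem}

\begin{proof}
For $d=1$ both sides are $1$, and $d=2$ is \cite[theorem 1]{KTW}. Let $d\ge3$.
If some $\eps_{dj}(\omega)$ is nonzero, both sides are $0$ by proposition
\ref{prop:glue}. Otherwise that proposition, the two-letter case and induction
give $|\Delta(\omega)|=c(A\omega)\,\ct(D\omega)$. If $D\omega$ is unbalanced,
then so is $\omega$, and both sides are again $0$. If $D\omega$ is balanced,
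then so is $\omega$, and lemma \ref{lem:fibre} applies.
\end{proof}

\section{Relation to sums of hives}\label{sec:hives}

Let $\eta$ be a triple of two-letter words, each with $m$ copies of the smaller
letter and $r$ of the larger. A \defn{hive} for $\eta$ is an integer function
$h$ on the unit edges of $T_m$ such that:
\begin{itemize}
\item its values around each unit triangle sum to $r$;
\item $h(U_{a+1})\ge h(V_{a+1})$ at every interior edge, in the notation of
 lemma \ref{lem:hive}(2);
\item on the $p$th edge of the $a$th side, $h$ is the number of larger letters
 preceding the $p$th smaller letter of $\eta^a$.
\end{itemize}
Write $H(\eta)$ for the set of these, and put $H_{ij}=H(D_{\{i,j\}}\omega)$ for
$i>j$.

We use the hive form of the Littlewood-Richardson rule, which says that
$|H(\eta)|=c(\eta)$; see \cite{KT} or \cite[theorem 1]{Bu}. Those references
label vertices rather than edges. To translate, subtract $r$ from $h$ on the
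edges of type $3$. The result has the form $g(v)-g(v+\zeta_a)$ for a vertex
labeling $g$, unique up to a constant, and our inequalities become the rhombus
inequalities for $g$.

\begin{Lemma}\label{lem:bij}
The map $G\mapsto h_G$ is a bijection $\Delta(\eta)\to H(\eta)$.
\end{Lemma}

\begin{proof}
Call the letters $*<d$ as before. Lemma \ref{lem:hive} shows that $h_G$ is a
hive. Its values around a unit triangle $t$ give the value of $x_d$ on the
corresponding $*$-triangle of $G$, and that triangle is $t+x_d$. So $h_G$
determines the $*$-triangles. From each up $*$-triangle, the strips run
straight until they meet another $*$-triangle or the boundary. This determines
the rhombi, and the rest of $G$ consists of $d$-triangles. The map is therefore
injective, and both sets have $c(\eta)$ elements.
\end{proof}

\begin{Theorem}\label{thm:product}
For every triple $\omega$,
\[
 \ct(\omega)=\prod_{j=1}^{d-1}\big|H_{j+1,j}+H_{j+2,j}+\dots+H_{d,j}\big|.
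\]
\end{Theorem}

\begin{proof}
If some $H_{ij}$ is empty, then so is $\Delta(D_{\{i,j\}}\omega)$. Then
$\Delta(\omega)$ is empty by lemma \ref{lem:deflate}, and both sides are $0$.
So assume that no $H_{ij}$ is empty. Then every $c_{ij}$ is nonzero, and
$\omega$ is balanced. We use induction on $d$, the case $d=1$ being trivial.

Let $A'$ merge the letters greater than $1$, and let $D'$ delete the letter
$1$. Reflecting a puzzle and reversing the alphabet gives another puzzle, and
this operation preserves balance. Under it, proposition \ref{prop:glue} becomes
a bijection
\[
 \Delta(\omega)\to\Delta(A'\omega)\times\Delta(D'\omega),
 \qquad Q\mapsto(A'Q,D'Q).
\]
By induction and theorem \ref{thm:puzzle}, $|\Delta(D'\omega)|$ is the product
of the factors with $j\ge2$. In particular it is nonzero. By lemma
\ref{lem:bij}, it remains to show that
\[
 H(A'\omega)=H_{21}+\dots+H_{d1}.
\]

The right side is contained in the left, because the conditions defining a hive
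are additive in $h$, $r$ and the boundary values.

For the other inclusion, take $h\in H(A'\omega)$. By lemma \ref{lem:bij}, and
since $\Delta(D'\omega)$ is nonempty, $h=h_{A'Q}$ for some
$Q\in\Delta(\omega)$. Put $G_i=D_{\{i,1\}}Q$ for $i>1$. Let $e$ be a unit edge
of $T_{n_1}$ of type $a$, and let $v$ be an endpoint of a $1$-labeled edge of
$Q$ that $x_1$ maps onto $e$. Deflation to $G_i$ preserves the steps labeled
$1$ or $i$ in any walk. So $h_{G_i}(e)$ is the $(a+1)$st coordinate of
$x_i(v)$, while $h_{A'Q}(e)$ is the $(a+1)$st coordinate of
$\sum_{i>1}x_i(v)$. Hence $h=\sum_{i>1}h_{G_i}$, with $h_{G_i}\in H_{i1}$.
\end{proof}

Much of \eqref{eq:KP} can now be recovered.

\begin{Corollary}\label{cor:bounds}
We have $\ct(\omega)=0$ if and only if some $c_{ij}$ is $0$. Otherwise
\[
 \prod_{j<d}\Big(1+\sum_{i>j}(c_{ij}-1)\Big)\;\le\;\ct(\omega)\;\le\;\prod_{i>j}c_{ij}.
\]
In particular, $\ct(\omega)=1$ if and only if every $c_{ij}$ is $1$. Formula
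\eqref{eq:KP} holds whenever at most two of the $n_i$ exceed $2$, and therefore
whenever $n\le8$.
\end{Corollary}

\begin{proof}
Nonempty finite sets of integer vectors satisfy
$|H|+|H'|-1\le|H+H'|\le|H|\,|H'|$. For the lower bound, order the vectors
lexicographically; then $(\min H)+H'$ and $H+(\max H')$ share only one element.
Theorem \ref{thm:product} now gives everything except the last sentence.

The two bounds coincide if, for each $j$, at most one $i>j$ has $c_{ij}>1$. A
hive on a triangle of side at most $2$ is determined by its boundary, so
$c_{ij}\le1$ if $n_j\le2$. By the reflection used above, the same is true if
$n_i\le2$. So the bounds can differ only when three of the $n_i$ are at least
$3$.
\end{proof}

The triples of proposition \ref{prop:counter} attain the lower bound. The one
with $d=3$ is a counterexample to \eqref{eq:KP} with $n$ as small as possible.

\begin{Remark}
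The error in \cite{KP} lies in theorem 2 there, which claims a bijection
$\Delta(\omega)\to\prod_{i>j}\Delta(D_{\{i,j\}}\omega)$. Its proposed inverse
overlays honeycombs, which amounts to adding hives, but a sum need not
determine its summands. In the counterexample with $d=3$, the sets $H_{21}$ and
$H_{31}$ are the same two-element set $\{h,h'\}$. Their sum
$\{2h,\ h+h',\ 2h'\}$ has three elements rather than four.

The jeu de taquin rule of \cite[theorem 1.2]{Se} is derived from \eqref{eq:KP},
and fails on the same example. So does the claim in \cite[remark 2]{KP} that a
Littlewood-Richardson number factors whenever a Horn inequality is an equality.
The factorization theorem of \cite{KTT} is unaffected, since it assumes that
the Horn inequality comes from a coefficient equal to $1$, and here that
coefficient is $2$. Arguments that use \eqref{eq:KP} only to recognize the
values $0$ and $1$, such as the final corollary of \cite{KP}, are justified by
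corollary \ref{cor:bounds}.
\end{Remark}

\end{document}
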